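# The maximum number of systoles of a translation surface in genus three and in large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judge and Parlier proved that a translation surface of genus two has at most 10 homotopy classes of systoles. We prove the bound $\frac{18}{5}(g-1)(2g-1)$ in every genus $g\ge2$. It recovers their bound, and in genus three it gives 36, which is attained by a unique surface. For all sufficiently large $g$ we determine the maximum exactly: it is $3g^2+3g$ for odd $g$ and $3g^2-g+4$ for even $g$.

## 1. Introduction

A translation surface $X$ is a closed Riemann surface with a nonzero holomorphic 1-form $\omega$ and the flat metric $|\omega|$. A *systole* is a shortest non-contractible closed curve. Let $N(X)$ be the number of free homotopy classes of unoriented systoles, and let $K(g)$ be the maximum of $N(X)$ in genus $g\geq 2$.

### Known results

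Judge and Parlier [JP] proved that $K(2)=10$, with a unique extremal surface. For forms with a single zero they proved the bound $6g-3$, which is sharp for $g\ge3$. To my knowledge these are the only sharp results on $N$ for $g\ge2$. Boissy and Geninska [BG] count a different object, the shortest saddle connections. The later papers [CHMW, BMM, D] concern the length of the systole.

For hyperbolic surfaces the number of systoles is $o(g^2)$ [P]. Systoles of a flat surface can cross twice, but Katz and Sabourau [KS] bounded their number by a reduction to systems of curves that pairwise meet at most once. Aougab and Gaster [AG] showed that such a system has at most $2016\chi^2+338|\chi|$ curves. This approach gives quadratic upper bounds with leading constant in the thousands.

### New results

Put $\zeta=e^{i\pi/3}$, $L=\mathbb Z+\mathbb Z\zeta$ and $\mathbb T=\mathbb C/2L$. A *special cover* is a branched cover of $(\mathbb T,dz)$ that is totally ramified over the four points of $L/2L$ and unramified elsewhere. If its genus is $g$, its degree is $(g+1)/2$. Uniqueness statements are up to multiplying $\omega$ by a constant.

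**Theorem A.** For every $g\ge2$,
$$K(g)\le \tfrac{18}{5}(g-1)(2g-1).$$
Moreover $K(3)=36$, and exactly one surface of genus three has 36 classes of systoles.

For $g=2$ the inequality gives $K(2)\le10$, so its short proof also reproves the bound of [JP]. The extremal surface in genus three is the equilateral affine image of the Eierlegende Wollmilchsau [HS].

**Theorem B.** There is $g_0$ such that for all $g\ge g_0$,
$$K(g)=\begin{cases}3g^2+3g,& g\text{ odd},\\ 3g^2-g+4,& g\text{ even}.\end{cases}$$
For odd $g\ge g_0$, the extremal surfaces are exactly the special covers with no cylinder of circumference 2. The displayed values are lower bounds for $K(g)$ for all odd $g\ge3$ and all even $g\ge8$.

**Theorem C.** For every $g\ge4$, the maximum of $N(X)$ over genus $g$ surfaces with exactly two zeros is $2g^2+3g$.

I do not compute $g_0$, so the exact value of $K(g)$ for $4\le g<g_0$ is left open.

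Section 2 proves an inequality for the systoles through one point. Section 3 gives the examples, and Section 4 proves Theorems A and C. Sections 5–7 prove Theorem B.

## 2. Systoles through a point

**We scale $X$ so that its systoles have length 2.** Let $Z$ be the set of zeros and let $\pi\theta(x)$ be the total angle at $x$. Thus $\theta=2$ at a regular point, $\theta=2k+2$ at a zero of order $k$, and
$$\sum_{a\in Z}(\theta(a)-2)=4g-4,\qquad |Z|\le 2g-2,\qquad \sum_{a\in Z}\theta(a)<8g .$$
Geodesics are locally shortest curves. They are straight away from $Z$ and make angles at least $\pi$ on both sides at zeros. A *saddle connection* is a straight segment between zeros with no zero in its interior.

The universal cover $\tilde X$ is CAT(0), and the developing map $\mathrm{dev}:\tilde X\to\mathbb C$ is 1-Lipschitz. We use three standard consequences; compare [JP, §2].

**(F1)** Two distinct geodesic arcs with the same endpoints are not homotopic, so their total length is at least 2. If it equals 2, they form a systole, and hence make angles at least $\pi$ at both ends. In particular, a geodesic arc of length at most 1 is minimizing, and it is uniquely minimizing if its length is less than 1.

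**(F2)** Systoles are simple closed geodesics. Two systoles that cross transversally at a regular point have no other common point. Otherwise their shorter arcs between the two points would contradict (F1).

**(F3)** Let $\mathcal S$ be the set of systoles that pass through a zero. By the flat strip theorem, a homotopy class of systoles consists either of a single member of $\mathcal S$ or of the closed geodesics of a maximal cylinder. In the second case the class contains exactly two members of $\mathcal S$, the boundary curves, which are distinct because $g\ge2$. In particular $N(X)\le|\mathcal S|$.

Let $m(a,b)$ be the number of geodesic arcs of length 1 from $a$ to $b$. These arcs may pass through zeros. The angle condition in (F1), used in [JP] for "prongs", gives
$$m(a,b)\le\min(\theta(a),\theta(b)).\tag{1}$$
The *antipode* of a point on a systole is the point halfway around it. There are exactly $\binom{m(a,b)}2$ systoles through $a$ with antipode $b$. A *bigon* is a systole made of two saddle connections of length 1.

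We use Euler's formula in the following form. Let $U\subseteq X$ be a connected open subsurface of finite type. Suppose a graph with $V$ vertices and $E\geq1$ edges is embedded in $U$, and every complementary disc has at least three sides. There are at most $2E/3$ such discs, and the other regions have $\chi\le0$. Hence
$$E\le3(V-\chi(U)).\tag{2}$$

**Lemma 1.** For every $a\in X$,
$$\sum_{b:\ m(a,b)\ge2}\bigl(2m(a,b)-3\bigr)\le6g-3 .$$
If $a\in U$ and only arcs contained in $U$ are counted, the bound is $3(1-\chi(U))$.

*Proof.* It suffices to treat finitely many points $b$. By (F1), two arcs of length 1 from $a$ that meet before their ends agree up to the meeting point. So their initial parts of length $1-\varepsilon$ form an embedded tree. For small $\varepsilon$, the remaining parts meet only at common endpoints. Collapse the tree to a point; this does not change the surface topologically.

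The $m=m(a,b)$ arcs ending at $b$ are cyclically ordered there. Regard them as the vertices of a convex $m$-gon, and choose a triangulation of it. This has $2m-3$ sides and diagonals; for $m=2$ take the single pair. For each side or diagonal, form the loop made of the two corresponding arcs.

The chords do not cross, so these loops can be pushed off $b$ and made disjoint away from the base point. They represent distinct geodesic loops based at $a$. Hence they are nontrivial and pairwise non-homotopic, even up to inversion. Now apply (2) with $V=1$. ∎

For $m\ge2$ we have
$$\binom m2\le\frac{m+2}{4}\,(2m-3).\tag{3}$$
So at most $\frac{3g}2(M+2)$ systoles through $a$ have an antipode $b$ with $m(a,b)\le M$. Writing $\nu(a)$ for the number of systoles through $a$, we obtain
$$\nu(a)\le\tfrac{3g}{2}(\theta(a)+2),\qquad \sum_{a\in Z}\nu(a)\le6g\,(g+|Z|)\le18g^2.\tag{4}$$

The next lemma handles the equality cases.

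**Lemma 2.** Let $a_1,\dots,a_4$ be zeros with $m(a_i,a_j)\ge1$ for $i\ne j$. Let $G$ be the union of the saddle connections of length 1 between them.

1. $G$ is an embedded graph.
2. Suppose $Z=\{a_1,\dots,a_4\}$ and $m(a_1,a_j)=\theta(a_1)$ for $j=2,3,4$. Then every face of $G$ at $a_1$ is a unit equilateral triangle, and any three consecutive edges at $a_1$ lead to three different zeros.
3. If the hypothesis of part 2 holds at all four zeros, then $X$ is a special cover, up to rotation.

*Proof.* By (F1), the $a_i$ have mutual distances 1.

(1) Suppose edges $ab$ and $cd$ cross at $p$. Label the ends so that $a\ne c$ and $b\ne d$. The paths $apc$ and $bpd$ have total length 2, and both have a corner at $p$. Then $d(a,c)+d(b,d)<2$, a contradiction.

(2) Every saddle connection has length at least 1. So two edges at $a_1$ make an angle at least $\pi/3$, since otherwise the chord joining their ends would be shorter than 1. There are $3\theta(a_1)$ edges at $a_1$, so consecutive ones make angle exactly $\pi/3$ and span an equilateral triangle. Edges leading to the same zero are at least $\pi$ apart.

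(3) Now $\tilde X$ is tiled by unit equilateral triangles, and we may assume that dev sends their vertices into $L$. Label each vertex in two ways: by the zero below it, and by its image in $L/2L$. In both labellings, two adjacent triangles together show all four labels. Such a labelling is determined by its values on one triangle, so the two agree up to renaming. Hence dev descends to a map $X\to\mathbb T$, and each point of $L/2L$ has exactly one preimage. ∎

## 3. Examples

Suppose $X$ covers $\mathbb T$ and its zeros lie over *distinct* points of $L/2L$. Saddle connections then have holonomy in $L\setminus\{0\}$, and closed ones have holonomy in $2L\setminus\{0\}$. So every closed geodesic has length at least 2.

In all the examples below, length 2 is attained. The set $\mathcal S$ then consists of the bigons and the closed saddle connections of length 2. A cylinder of circumference 2 must have direction $1$, $\zeta$ or $\zeta-1$.

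In a special cover of genus $g$, each pair of zeros is joined by $g+1$ unit segments. There are no closed saddle connections, because every saddle connection has holonomy primitive in $L$. Thus
$$|\mathcal S|=6\binom{g+1}2=3g^2+3g.\tag{5}$$
By (F3), $N(X)=|\mathcal S|$ exactly when there is no cylinder of circumference 2.

For even $n$, let $C(n,k)$ be the cylinder $\{s+t\zeta: s\in\mathbb R/n\mathbb Z,\ 0\le t\le k\}$. For $j\in\mathbb Z/n$, its bottom vertex $j$ is the point $j$ and its top vertex $j$ is the point $j+k\zeta$. On either boundary, edge $j$ joins vertices $j$ and $j+1$. All gluings below are by translations and preserve the parity of $j$. They produce covers of $\mathbb T$ of the kind just described.

### Odd genus $g\ge3$

Put $n=g+1$ and take two copies $C_0,C_1$ of $C(n,1)$. Glue top edge $j$ of $C_0$ to bottom edge $f(j)=-j$ of $C_1$. Glue top edge $j$ of $C_1$ to bottom edge $h-j$ of $C_0$, where $h=2$.

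Each gluing identifies all the even vertices involved, and also all the odd ones. We obtain a special cover with four zeros of angle $n\pi$, hence of genus $g$.

The horizontal cylinders have circumference $n>2$. For $\epsilon\in\{0,1\}$, a line in direction $\zeta-\epsilon$ that leaves bottom edge $j+\epsilon$ of $C_0$ returns, after length 2, to bottom edge $h-f(j)+\epsilon$. So it can close up at that time only if
$$j+f(j)\equiv h\pmod n.\tag{6}$$
This never happens. Therefore $N=3g^2+3g$.

### Even genus $g\ge8$

Put $n=g$. Take $C_0,C_1$ as before, and glue the top of $C_1$ to the bottom of $C_0$ with $h=4$. Add a cylinder $C_2=C(2,2)$, whose indices we write as $0^*,1^*$. Glue the top edges of $C_0\sqcup C_2$ to the bottom edges of $C_1\sqcup C_2$ by the following map $f$.

| top edge | $0$ | $1$ | $2$ | $3$ | $4$ | $0^*$ | $1^*$ | $j$ with $5\le j<n$ |
|---|---|---|---|---|---|---|---|---|
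| bottom edge | $0^*$ | $-3$ | $0$ | $1^*$ | $-2$ | $-4$ | $-1$ | $-j$ |

Top vertex $j$ is identified with bottom vertices $f(j)$ and $f(j-1)+1$. The top vertices therefore fall into the two cycles
$$(0,4,2,0^*,6,8,\dots,n-2),\qquad(3,1,1^*,5,7,\dots,n-1).$$
So there are four zeros, with $\theta=g,g,g+2,g+2$, and the genus is $g$.

The last two zeros are joined by $g+2$ unit segments, and every other pair by $g$. There are exactly four closed saddle connections of length 2: from each bottom vertex of $C_2$, one in direction $\zeta$ and one in direction $\zeta-1$.

The only cylinder of circumference 2 is $C_2$. Indeed, no top edge of $C_2$ is glued to a bottom edge of $C_2$, so a regular closed geodesic crossing $C_2$ is longer than 2. Whenever $j$ and $f(j)$ are both unstarred, $j+f(j)\in\{-2,0,2\}$, so (6) fails. Hence
$$N=5\binom g2+\binom{g+2}2+4-1=3g^2-g+4 .$$

### Two zeros, $g\ge4$

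Take $C(2g,2)$. Glue top edge $j$ to bottom edge $j+4$ if $j$ is even, and to bottom edge $j+6$ if $j$ is odd. Top vertex $j$ is identified with bottom vertices $j+4$ and $j+6$. So there are two zeros, both with $\theta=2g$, and the genus is $g$.

There are $\binom{2g}2$ bigons and $4g$ closed saddle connections of length 2. A cylinder of circumference 2 would require some top edge $j$ to be glued to bottom edge $j$ or $j+2$. This does not happen when $2g\ge8$. Hence $N=2g^2+3g$.

## 4. Proofs of Theorems A and C

*Proof of Theorem A.* For $\gamma\in\mathcal S$ and a zero $a\in\gamma$, give the pair $(a,\gamma)$ weight 1 if $a$ is the only zero on $\gamma$ and has order at least 2. Otherwise give it weight $\frac12$.

Every homotopy class of systoles receives total weight at least 1. This is clear except for a curve $\gamma$ whose only zero is simple. Such a curve is a closed saddle connection, so the angles on its two sides are odd multiples of $\pi$. Their sum is $4\pi$, so one of them is $\pi$, and $\gamma$ bounds a cylinder. The other boundary curve supplies another $\frac12$.

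Fix a zero $a$ of order $k$ and a point $b$ with $m=m(a,b)\ge2$. We claim that the pairs $(a,\gamma)$ with antipode $b$ have total weight at most $\frac{3k}5(2m-3)$.

- If $m=2$, the weight is $\frac12$ when $k=1$, and at most 1 when $k\ge2$.
- If $m\ge3$, then $b$ is a zero by (1), so the weight is $\frac12\binom m2$. For $k=1$ we have $m\in\{3,4\}$, and the claim reads $\frac32\le\frac95$ or $3\le3$. For $k\ge2$, (1) and (3) bound the weight by $\frac{k+2}4(2m-3)$, and $\frac{k+2}4<\frac{3k}5$.

This proves the claim, with equality only if $k=1$ and $m=4$. Sum over $b$ using Lemma 1, and then over $a$:
$$N(X)\le\tfrac35(2g-2)(6g-3)=\tfrac{18}5(g-1)(2g-1).$$

For $g=3$ the bound is 36, which is attained in Section 3. Suppose conversely that $g=3$ and $N(X)=36$. Then all four zeros are simple. At each of them the sum in Lemma 1 equals 15, and every term has $m=4$. So $m(a,b)=4$ for every pair of distinct zeros. By Lemma 2, $X$ is a special cover of degree 2.

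Such a cover is determined by its monodromy in $\mathbb Z/2$ along two fixed closed geodesics of $\mathbb T\setminus(L/2L)$, in directions 1 and $\zeta$. By (5), $X$ has no cylinder of circumference 2, so both monodromies are nontrivial. Hence $X$ is unique. ∎

*Proof of Theorem C.* Let $Z=\{a,b\}$ and $m=m(a,b)$, so that $m\le2g$ by (1). Every antipode of $a$ other than $b$ is regular and so contributes one systole. The same holds with $a$ and $b$ exchanged.

If $m\le1$, Lemma 1 gives $|\mathcal S|\le12g-6$. Otherwise it gives
$$|\mathcal S|\le\binom m2+2(6g-2m).$$
This is convex in $m$, with values $12g-7$ at $m=2$ and $2g^2+3g$ at $m=2g$. For $g\ge4$ we have $12g-6<2g^2+3g$. Section 3 shows that the bound is attained. ∎

## 5. Most systoles use few saddle connections

The main difficulty in Theorem B is to exclude surfaces with many zeros of small order. The following proposition does this.

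**Proposition 3.** For every $\delta>0$ there is $D=D(\delta)$ with the following property. On every $X$ there is a set $\mathcal E$ of saddle connections such that:

- at most $D\theta(a)$ of them leave any zero $a$;
- all but at most $\delta g^2$ members of $\mathcal S$ are concatenations of at most $D$ members of $\mathcal E$.

We will define a weight $W(\sigma)$ for saddle connections whose sum over all systoles is $O(g^2)$. We then show that any large family of saddle connections in a narrow angle contains one of large weight. Implied constants in this section are absolute unless indicated.

For $x\in\tilde X$, let $r(x)$ be the distance to the nearest zero. The ball $B(x,r(x))$ is a Euclidean disc. Call $B(x,r(x)/10)$ a *small disc*. On the complement of the zeros we also use the *quasihyperbolic* (qh) metric $|\omega|/r$.

### 5.1 A small disc meets few systoles

**Lemma 4.** Any two points $x,y\in X$ are joined by at most $6g$ geodesic arcs of length less than 2.

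*Proof.* If $x=y$, there is only the constant arc. Otherwise consider any finite family of such arcs, and let $z$ be the midpoint of one of them. By (F1), its halves are the unique minimizing arcs from $z$ to $x$ and to $y$. So $z$ determines the arc.

If $w\ne z$ lies on the half ending at $x$, then
$$d(w,y)\ge d(z,y)-d(z,w)=d(w,x).$$
Equality would give a second minimizing arc from $z$ to $y$. Thus this half, without $z$, is strictly closer to $x$. Likewise the other half is strictly closer to $y$.

It follows that no midpoint lies on another arc of the family. Deleting a short interval around each midpoint leaves two disjoint trees. Collapsing them gives an embedded graph with two vertices and pairwise non-homotopic edges between them. Apply (2). ∎

**Lemma 5.** A small disc meets $O(g)$ lifts of members of $\mathcal S$. A qh-ball of radius $R$ is covered by $O_R(1)$ small discs.

*Proof.* Put $r=r(x)$, and fix an $r/10$-net of $B(x,r)$ with $O(1)$ points. Let $\tilde\gamma$ be a unit-speed lift with $\tilde\gamma(0)\in B(x,r/10)$. Since $\tilde\gamma(0)$ is within distance 1 of a zero, $r\le10/9$.

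Let $\phi$ be the deck transformation with $\phi\tilde\gamma(t)=\tilde\gamma(t+2)$. Choose a net point $y$ within $r/10$ of $\tilde\gamma(r/2)$. Then
$$d(y,\phi x)\le \frac r{10}+\Bigl(2-\frac r2\Bigr)+\frac r{10}<2 .$$
By Lemma 4 there are $O(g)$ possibilities for $\phi$. Each has at most two axes through zeros. This proves the first statement.

The qh-neighbourhood of radius $1/10$ of a small disc $B(x,r/10)$ lies in $B(x,r/2)$, which is covered by $O(1)$ small discs. Iterating gives the second statement. ∎

### 5.2 Weights

We recall the Delaunay and Voronoi decompositions ([MS, §4]; see also [JP, §2.5]). The zeros nearest to a regular point of $\tilde X$ lie on the boundary of a Euclidean disc, and the sides of their convex hull are Delaunay edges. Modulo deck transformations there are at most $6g-6+3|Z|<12g$ Delaunay edges.

For a Delaunay edge $e$, the points having both ends of $e$ among their nearest zeros form a segment $e^*$. It develops into the perpendicular bisector of $e$. Write the signed distance from the midpoint of $e$ along this bisector as $\frac{|e|}2\sinh u$. On $e^*$ we then have $r=\frac{|e|}2\cosh u$, so $u$ is qh-arclength.

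A *cell* is a nonempty set $Q=e^*\cap\{k\le u\le k+1\}$ with $k\in\mathbb Z$. Its weight is $w(Q)=2^{-|k|}$. We choose the signs of $u$ equivariantly. Then:

- each cell has qh-length at most 1;
- the total weight of the cells modulo deck transformations is at most $36g$;
- on $Q$ we have $|e|=2r/\cosh u\le8\,r\,w(Q)$.

If $\Pi$ is a path from $p$ to $q$ on which $r\le h$, then
$$d(p,q)-r(p)-r(q)\le8h\sum_{Q\cap\Pi\ne\emptyset}w(Q).\tag{7}$$
To see this, follow the nearest zeros along $\Pi$. This connects a zero nearest to $p$ with a zero nearest to $q$ by Delaunay edges $e$ for which $e^*$ meets $\Pi$. Pass to a simple edge path and apply the triangle inequality.

Fix the constants $A=20$, $R=10A^2$ and $\Lambda=20A^2$. For a saddle connection $\sigma$ of $\tilde X$, let $W(\sigma)$ be the total weight of the cells within qh-distance $R$ of its interior. This is invariant under deck transformations, so $W$ is also defined for saddle connections of $X$.

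By Lemma 5, the $R$-neighbourhood of a cell is covered by $O(1)$ small discs. Each of them meets $O(g)$ lifted members of $\mathcal S$, and meets each lift in only one saddle connection. Exchanging the order of summation gives
$$\sum_{\gamma\in\mathcal S}\ \sum_{\sigma\subset\gamma}W(\sigma)=O(g^2).\tag{8}$$

### 5.3 Ladders

A *$J$-ladder* on a saddle connection $\sigma\subset\tilde X$ consists of a point $o\in\mathbb C$, positive scales $d_1,\dots,d_J$ with $d_{j+1}\ge\Lambda d_j$, and paths $P_1,\dots,P_J$ in $\tilde X$ such that:

- $P_j$ runs from an interior point of $\sigma$ to a zero, and has length at most $Ad_j$;
- on $P_j$ we have $d_j/A\le|\mathrm{dev}-o|\le Ad_j$.

**Lemma 6.** If $\sigma$ carries a $J$-ladder, then $W(\sigma)\ge\lfloor J/4\rfloor/(80A^2)$.

*Proof.* The segment $\sigma$ splits into at most two parts on which $|\mathrm{dev}-o|$ is monotone. Keep at least half of the paths, all starting on the same part, and renumber them.

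Stop $P_j$ at its first point $p_j$ with $r(p_j)\le d_j/(10A)$; this may be its initial point. The stopped path has qh-length at most $10A^2=R$.

For even $j$, let $\Pi_j$ run from $p_{j-1}$ back to $\sigma$, then along $\sigma$, then out to $p_j$. This path has the following properties:

- it stays within qh-distance $R$ of $\sigma$;
- it lies in the region $d_{j-1}/A\le|\mathrm{dev}-o|\le Ad_j$;
- its length is at most $4Ad_j$, so $r\le5Ad_j$ on it.

Also
$$d(p_{j-1},p_j)-r(p_{j-1})-r(p_j)\ge\frac{d_j}A-Ad_{j-1}-\frac{d_j}{5A}\ge\frac{d_j}{2A}.$$
By (7), the cells meeting $\Pi_j$ have total weight at least $1/(80A^2)$.

On a cell, $r$ varies by a factor less than 3. So a cell meeting $\Pi_j$ has length at most $15Ad_j$, and on it $|\mathrm{dev}-o|\le16Ad_j<d_{j+1}/A$. Such a cell misses $\Pi_{j+2},\Pi_{j+4},\dots$. The contributions of different even $j$ therefore add. ∎

**Lemma 7.** For every $J$ there is $n_J$ such that, among any $n_J$ saddle connections leaving a zero $a\in\tilde X$ within an angle of one radian, some member carries a $J$-ladder.

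*Proof.* Let $(t,y)$ denote the point reached from $a$ by going straight for distance $e^t$ in direction $y\in[0,1]$. Throughout, "long" means as long as we wish, provided $n_J$ is large enough in terms of $J$ alone.

*Step 1: a monotone sequence of zeros.* Let $F_1$ be the given set of directions. Given $F_i$, let $I_i$ be its convex hull. Among *all* saddle connections from $a$ with direction in $I_i$, choose a shortest one, and let $c_i=(t_i,y_i)$ be its endpoint. Let $F_{i+1}$ be the larger of the two parts of $F_i$ lying strictly above and strictly below $y_i$.

After reflecting $y$ if necessary, at least half of the steps choose the upper part. Keep only those steps. Let $\sigma_i$ be the given saddle connection with direction $y(\sigma_i)=\min I_i$. We obtain a long sequence, indexed by $1\le i\le n$, such that:

- $t_1\le\dots\le t_n$ and $y_{i-1}<y(\sigma_i)\le y_i$;
- $\sigma_i$ has length at least $e^{t_i}$;
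- $\Omega_i=\{t\le t_i,\ y(\sigma_i)\le y\le y_n\}$ is a Euclidean sector in $\tilde X$.

These properties pass to subsequences.

*Step 2: widely spread radii.* Suppose that $J+1$ of the $t_i$ differ pairwise by at least $\log\Lambda$. For the $J$ smallest of them, take the circular arc $t=t_i$ from $\sigma_n$ to $c_i$. These arcs form a ladder on $\sigma_n$, with $o=\mathrm{dev}(a)$ and scales $e^{t_i}$.

Otherwise a long subsequence has all its $t_i$ in an interval of length 1. The definition of a ladder is scale invariant, so we may assume $t_i\in[0,1]$.

*Step 3: choosing scales.* The numbers $s_i=t_i+y_i$ increase strictly, and $|s_i-s_k|$ is the $\ell^1$-distance from $c_i$ to $c_k$ in the coordinates $(t,y)$.

We can find an index $k$ and $2J+1$ other indices $i$, all on the same side of $k$, such that the numbers $d(i)=|s_i-s_k|$ differ pairwise by factors of at least $\Lambda$. To do so, cut the convex hull of the $s_i$ into $2\Lambda$ equal parts, keep the points in the most populated part, and repeat. Choose $s_k$ in the last set. At each stage, one end of the hull is at distance at least half the diameter from $s_k$. At least half of these ends lie on the same side of $s_k$.

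On $[-2,1]\times[0,1]$ with the $\ell^1$-metric, the map $(t,y)\mapsto e^{t+\sqrt{-1}\,y}$ multiplies distances by factors between $1/20$ and $3$. To obtain a ladder with $o=\mathrm{dev}(c_k)$, it therefore suffices to find one given saddle connection $\sigma$ and, for $J$ of the selected indices $i$, a path in this rectangle with the following property, where $d=d(i)$:

> The path runs from the interior of $\sigma$ to $c_i$, has $\ell^1$-length at most $4d$, and stays at $\ell^1$-distance between $d$ and $2d$ from $c_k$.

*Step 4: the paths.* If the selected indices are less than $k$, take $\sigma=\sigma_k$ and the polygonal paths
$$(t_i-d,\ y(\sigma_k))\to(t_i-d,\ y_i)\to(t_i,y_i).$$
These lie in $\Omega_i$.

Suppose instead that the selected indices exceed $k$. Let $l$ be the largest, and put $H=y_l-y_k$. Among the other $2J$ indices, either $J$ have $d\le H$ or $J$ have $d>H$.

In the first case take $\sigma=\sigma_{k+1}$ and the paths
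$$(t_k-d,\ y(\sigma_{k+1}))\to(t_k-d,\ y_k+d)\to(t_i,\ y_k+d)\to(t_i,y_i).$$
Since $y_k<y(\sigma_{k+1})\le y_i\le y_k+d\le y_l$, the first leg lies in $\Omega_k$ and the other two lie in $\Omega_i$.

In the second case take $\sigma=\sigma_l$ and the paths
$$(t_i,\ y(\sigma_l))\to(t_i,y_i),$$
which lie in $\Omega_i$. Each starts in the interior of $\sigma_l$, because $t_l-t_k=d(l)-H>d\ge t_i-t_k$.

In all three cases, the required bounds on length and distance follow directly from $d=|t_i-t_k|+|y_i-y_k|$. ∎

*Proof of Proposition 3.* By (8), there is $T=T(\delta)$ such that at most $\delta g^2/2$ members of $\mathcal S$ contain a saddle connection with $W>T$. By (4), at most $\delta g^2/2$ members pass through more than $36/\delta$ zeros.

Put $\mathcal E=\{\sigma:W(\sigma)\le T\}$. By Lemmas 6 and 7, the number of members of $\mathcal E$ leaving a zero within an angle of one radian is bounded in terms of $T$. The directions at $a$ are covered by $4\theta(a)$ such angles. ∎

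## 6. Nearly extremal surfaces have four large zeros

**Proposition 8.** Consider a sequence of surfaces with $g\to\infty$ and $|\mathcal S|\ge(3-o(1))g^2$. Along a subsequence there are zeros $a_1,\dots,a_4$ with
$$\theta(a_i)=(1+o(1))g,\qquad m(a_i,a_j)=(1+o(1))g\quad(i\ne j).$$

*Proof. Step 1: there are $o(g)$ zeros.* For an integer $M\ge4$, let $\kappa_M$ be the sum of $\theta(a)-2$ over the zeros with $\theta(a)\le M$. Pass to a subsequence along which $\kappa_M/g\to\lambda_M$ for every $M$. The numbers $\lambda_M$ increase to a limit $\lambda\le4$.

Fix $M<M'$. Call a zero *light* if $\theta\le M$, *heavy* if $\theta>M'$, and *medium* otherwise. There are at most $8g/M'$ heavy zeros. Divide $\mathcal S$ into four groups.

- *Systoles with only light zeros.* By Proposition 3 there are at most $\delta g^2+|Z|\,D(DM)^D$ of these, for every $\delta>0$. So there are $o(g^2)$.
- *Systoles with a medium zero.* Since $\theta+2\le3(\theta-2)$ at zeros, (4) bounds their number by $\frac{9g}2(\kappa_{M'}-\kappa_M)$.
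- *Systoles with exactly one heavy zero and no medium zero.* The antipode of the heavy zero has $\theta\le M$. So there are at most $\frac{8g}{M'}\cdot\frac{3g}2(M+2)$.
- *The remaining systoles.* Each has at least two heavy zeros. By (4), their number is at most
$$\frac{3g}4\sum_{a\text{ heavy}}(\theta(a)+2)\le\frac{3g}4\Bigl(4g-\kappa_M+\frac{32g}{M'}\Bigr).$$

Add these bounds and divide by $g^2$. Let $g\to\infty$, then $M'\to\infty$, then $M\to\infty$. The result is $3\le3-\frac34\lambda$, so $\lambda=0$. Since $|Z|\le\kappa_M/2+8g/M$ for every $M$, we get $|Z|=o(g)$.

*Step 2: almost all systoles are bigons.* By Lemma 1, at most $(6g-3)|Z|=o(g^2)$ systoles contain a zero whose antipode is regular. On every other member of $\mathcal S$, the zeros come in antipodal pairs.

By (4), the number of incidences between zeros and systoles is at most $(6+o(1))g^2$. As $|\mathcal S|\ge(3-o(1))g^2$, all but $o(g^2)$ members have exactly two zeros, and these are antipodal. So there are at least $(3-o(1))g^2$ bigons.

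Number the zeros $a_1,a_2,\dots$ by decreasing angle. Let $s_{ij}$ be the number of unit saddle connections from $a_i$ to $a_j$. Pass to a subsequence along which
$$\theta(a_i)/g\to x_i,\qquad s_{ij}/g\to\mu_{ij}$$
for all $i,j$, where terms involving nonexistent zeros are 0. Then $\sum_i x_i\le4$, $\mu_{ii}=0$ and $\mu_{ij}\le\min(x_i,x_j)$.

By Proposition 3 and (1), the number of bigons through some $a_i$ with $i>I$ is at most
$$\delta g^2+\sum_{i>I}D\,\theta(a_i)^2\le\delta g^2+\frac{64Dg^2}{I}.$$
Letting $g\to\infty$, then $I\to\infty$, then $\delta\to0$, we obtain $\frac12\sum_{i<j}\mu_{ij}^2\ge3$. Equivalently,
$$\sum_i\sum_{j}\mu_{ij}^2\ge12.\tag{9}$$

*Step 3: $\sum_j\mu_{ij}\le3x_i$.* Fix $I\ge i$. Consider the angular gaps at $a_i$ between consecutive unit saddle connections to $a_1,\dots,a_I$.

At most $3\theta(a_i)$ gaps have angle at least $\pi/3$. At most $|Z|$ gaps contain a saddle connection from $a_i$ of length less than 1, since by (F1) there is at most one such connection to each zero.

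Every other gap spans a flat isosceles triangle. Its base is a saddle connection of length less than 1 between two of $a_1,\dots,a_I$. By (F1) there are at most $\binom I2$ such bases, and each has at most one such triangle on each side. Therefore
$$\sum_{j\le I}s_{ij}\le3\theta(a_i)+|Z|+I^2.$$
Divide by $g$, and let $g\to\infty$ and then $I\to\infty$.

*Step 4: conclusion.* We also have $\sum_j\mu_{ij}\le\sum_{j\neq i}x_j\le4-x_i$. Together with (9), this gives
$$12\le\sum_i x_i\sum_j\mu_{ij}\le\sum_i x_i\min(3x_i,\,4-x_i)\le3\sum_ix_i\le12 .$$
Now $\min(3x,4-x)=3$ only for $x=1$. So $x_1=\dots=x_4=1$ and all other $x_i$ vanish. Then (9) forces $\mu_{ij}=1$ for distinct $i,j\le4$. Finally, $s_{ij}\le m(a_i,a_j)\le\theta(a_i)$. ∎

## 7. Proof of Theorem B

Take a subsequence as in Proposition 8. Write $\theta_i=\theta(a_i)$ and $m_{ij}=m(a_i,a_j)$ for $i,j\le4$. Put
$$Z'=Z\setminus\{a_1,\dots,a_4\},\qquad\kappa=\sum_{v\in Z'}(\theta(v)-2),\qquad\Delta=6(g+1)-\sum_{i<j}m_{ij}.$$
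Then $\Delta=o(g)$. Since $\sum\theta_i=4g+4-\kappa$, we have the identity
$$2\Delta=3\kappa+\sum_{i<j}\bigl[(\theta_i-m_{ij})+(\theta_j-m_{ij})\bigr].\tag{10}$$
Every term on the right is nonnegative by (1). So $\Delta\ge0$ and $|Z'|\le\kappa/2\le\Delta/3$. Moreover all the $\theta_i$ and $m_{ij}$ are within $O(\Delta)$ of one another, and hence of $g+1$.

**Lemma 9.** For large $g$ in the subsequence, and with an absolute implied constant,
$$|\mathcal S|\le3g^2+3g-g\Delta+O(\Delta^2).$$

*Proof.* We count three kinds of systoles.

*Systoles on which two of the $a_i$ are antipodal.* Write $m_{ij}=g+1+u_{ij}$, so that $\sum_{i<j} u_{ij}=-\Delta$ and $u_{ij}=O(\Delta)$. The number of these systoles is at most
$$\sum_{i<j}\binom{m_{ij}}2=3g^2+3g-\Bigl(g+\frac12\Bigr)\Delta+\frac12\sum_{i<j}u_{ij}^2 .$$

*Other systoles through some $a_i$.* In Lemma 1 at $a_i$, the terms with $b\notin\{a_1,\dots,a_4\}$ sum to at most
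$$6g-3-\sum_{j\ne i}(2m_{ij}-3)=O(\Delta).$$
Since $\binom m2\le(2m-3)^2$, they account for $O(\Delta^2)$ systoles.

*Members of $\mathcal S$ avoiding all four $a_i$.* Let $G$ be the embedded graph of Lemma 2. A geodesic arc of length 1 from $a_i$ to $a_j$ that is not an edge of $G$ passes through $Z'$. For a fixed pair $i,j$, these arcs have disjoint interiors. So $G$ has at least $6g+6-\Delta-6|Z'|$ edges, and for large $g$ it has at least two edges between each pair of vertices.

Extend $G$ to a triangulation of $X$ by saddle connections. This has $6g+6+3|Z'|$ edges, so at most $\Delta+9|Z'|\le4\Delta$ of them lie outside $G$. Call a triangle *bad* if it has a side outside $G$. There are at most $8\Delta$ bad triangles, and they include all triangles at points of $Z'$.

Let $\gamma\in\mathcal S$ avoid the $a_i$. It passes through $Z'$, and it meets $G$ only in transverse crossings at regular points. Any two points on the edges joining $a_i$ to $a_j$ lie on a common bigon. So by (F2), $\gamma$ crosses those edges at most once in total. Thus $\gamma$ crosses $G$ at most six times.

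It follows that $\gamma$ lies in the interior $U$ of the union of all triangles within six steps of a bad triangle in the dual graph. There are $O(\Delta)$ such triangles, so every component of $U$ has $1-\chi=O(\Delta)$.

By the second part of Lemma 1, together with (1) and (3), the number of systoles in $U$ through $v\in Z'$ is $O(\Delta\,\theta(v))$. Since $\sum_{v\in Z'}\theta(v)\le2\kappa=O(\Delta)$, the total is $O(\Delta^2)$. ∎

The lower bounds in Theorem B were proved in Section 3. Suppose the rest of the theorem fails for infinitely many $g$. Then there is a sequence of surfaces, with genera of one parity tending to infinity, that either exceed the stated value or (for odd $g$) attain it without having the stated form.

Proposition 8 applies to this sequence. Since $\Delta=o(g)$, Lemma 9 gives
$$N(X)\le3g^2+3g-(1-o(1))\,g\Delta .\tag{11}$$

### Odd genus

Here $N(X)\ge3g^2+3g$, so (11) forces $\Delta=0$ for large $g$. By (10), $Z'$ is empty and $m_{ij}=\theta_i$ for all $i\ne j$. By Lemma 2, $X$ is a special cover. By (5), $N(X)=3g^2+3g$ and $X$ has no cylinder of circumference 2. This contradicts the choice of the sequence.

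### Even genus

Here $N(X)>3g^2-g+4$, so (11) forces $\Delta\le4$ for large $g$. By (10),
$$3\kappa+\sum_{i<j}|\theta_i-\theta_j|\le2\Delta\le8 .$$
The numbers $\kappa$ and $\theta_i$ are even, so $\kappa\in\{0,2\}$. Then $\sum\theta_i=4g+4-\kappa$ is not divisible by 8, so the $\theta_i$ are not all equal.

The sum of the differences is at least $3(\max\theta_i-\min\theta_i)$. Hence $\kappa=0$ and $\max\theta_i-\min\theta_i=2$. So there are exactly four zeros $a,b,c,d$, with $\theta=g,g,g+2,g+2$ respectively. The sum of the differences is now 8, so (10) forces $m_{ij}=\min(\theta_i,\theta_j)$. The number of bigons is therefore
$$5\binom g2+\binom{g+2}2=3g^2-g+1 .$$

We next determine the faces of $G$. By Lemma 2, all faces at $a$ or $b$ are unit equilateral triangles. There are $g$ of each of the types $abc$, $abd$, $acd$ and $bcd$.

Any other face is bounded by edges from $c$ to $d$. By (F1), these $g+2$ edges are spaced exactly $\pi$ apart at both ends. So such a face is flat with straight boundary, and by Gauss–Bonnet it is a cylinder.

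The triangles use angle $g\pi$ at $c$, which leaves exactly two corners of angle $\pi$. The corners on a boundary circle of such a cylinder alternate between $c$ and $d$. Hence there is exactly one such cylinder $C$, and its circumference is 2. Its two boundary bigons are distinct and homotopic.

If $C$ has height $h$, it is crossed by a closed saddle connection at $c$ of length at most $\sqrt{h^2+1}$. This length is at least 2, so $h\ge\sqrt3$.

All saddle connections have length at least 1. So the members of $\mathcal S$ other than bigons are closed saddle connections of length 2. By Lemma 1, the number of these at $c$ is at most
$$6g-3-2(2g-3)-(2g+1)=2,$$
and the same holds at $d$.

There are none at $a$ or $b$. Such a curve would spend its first and last $\sqrt3/2$ of length in triangles, so it could not cross $C$. Unfolding the triangles along it would then give a primitive vector of $L$ of length 2, and no such vector exists.

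Altogether,
$$N(X)\le(3g^2-g+1)-1+4=3g^2-g+4 .$$
This contradicts the choice of the sequence and completes the proof of Theorem B. ∎

## References

- [AG] T. Aougab, J. Gaster, *From arcs to curves: quadratic growth of 1-systems*, arXiv:2508.05555.
- [BG] C. Boissy, S. Geninska, *Systoles in translation surfaces*, Bull. Soc. Math. France 149 (2021), 417–438.
- [BMM] P. Buser, E. Makover, B. Muetzel, *Translation surfaces with large systoles*, J. Topol. Anal. 18 (2026), 1489–1504.
- [CHMW] T. Columbus, F. Herrlich, B. Muetzel, G. Weitze-Schmithüsen, *Systolic geometry of translation surfaces*, Exp. Math. 33 (2024), 357–378.
- [D] B. Dozier, *Translation surfaces with logarithmically growing systole*, arXiv:2611.21853.
- [HS] F. Herrlich, G. Schmithüsen, *An extraordinary origami curve*, Math. Nachr. 281 (2008), 219–237.
- [JP] C. Judge, H. Parlier, *The maximum number of systoles for genus two Riemann surfaces with abelian differentials*, Comment. Math. Helv. 94 (2019), 399–437; arXiv:1703.01809.
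- [KS] M. Katz, S. Sabourau, *Systolically extremal nonpositively curved surfaces are flat with finitely many singularities*, arXiv:1904.00730.
- [MS] H. Masur, J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991), 455–543.
- [P] H. Parlier, *Kissing numbers for surfaces*, J. Topol. 6 (2013), 777–791; arXiv:1111.3573.
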